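\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\supp{{\rm supp\,}}
\def\dist{{\rm dist}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\begin{document}

\title[Smooth calculi for semialgebraic multipliers]
{Smooth functional calculi for semialgebraic Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every semialgebraic, and in particular every rational, Fourier
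multiplier of $L^p(\R^n)$, $1\le p<\infty$, admits a $C^\infty$ functional
calculus. Only boundedness for the given exponent is assumed. It follows that if a
system of differential operators with constant coefficients has a resolvent in $L^p$
at one point, then its resolvents are decomposable and have temperate growth.
We also determine when such a system generates an integrated semigroup.
The main tool is a theorem on algebraic extensions of smooth functional calculi.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with functional calculi for translation invariant operators on
$L^p(\R^n)$ whose symbols are algebraic. We always assume that $1\le p<\infty$, we put
$D=-i\partial/\partial x$, and we let $M_p$ be the Banach algebra of functions $m$ on $\R^n$
such that $m(D)$ is bounded on $L^p$. A function is semialgebraic if its graph can be
described by finitely many real polynomial equations and inequalities. Rational functions,
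the symbols of the Riesz transforms, and Bochner--Riesz multipliers of rational order are
examples.

Suppose that $m\in M_p$ is real and that
\begin{equation}\label{growth}
\|e^{itm}\|_{M_p}\le C(1+|t|)^N,\quad t\in\R.
\end{equation}
Then the formula
\begin{equation}\label{inv}
F(m)=\frac{1}{2\pi}\int \hat F(t)e^{itm}dt,\quad F\in C_0^\infty(\R),
\end{equation}
shows that smooth functions of $m$ are again multipliers. Thus $m(D)$ is a generalized
scalar operator in the sense of Colojoar\u a and Foia\c s, \cite{CF}, and it has a rich
supply of spectral decompositions. For $p=2$ this is always the case. For $p\neq2$ it fails
badly. By theorems of Wiener and Pitt, \cite{WP}, for $p=1$, and of Igari, \cite{Ig}, for $p>1$,
there are multipliers $m\ge1$ such that not even $1/m$ is a multiplier; see also \cite{Z}.

The most important rational multipliers are the resolvents of a differential operator $P(D)$.
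There may be none at all. For instance, Kenig and Tomas showed that $D_2-D_1^2$ has empty
resolvent set in $L^p$ for every $p\ne2$, see \cite{KT1} and \cite{KT2}. The problem that
we consider is whether the existence of one resolvent already forces $P(D)$ to have a good
spectral theory, or if the Wiener--Pitt pathology can occur for differential operators.

The results that we know of require something more of the symbol. Schechter, \cite{S}, and
Iha and Schubert, \cite{IS}, identified the spectrum under growth conditions on $P$.
Albrecht and Ricker studied decomposability and functional calculi for single operators in
\cite{AR1} and \cite{AR3}, and for systems in \cite{AR2}; their criteria come from multiplier theorems,
and hold for $p$ in an interval that depends on estimates of the symbol. For a restricted class of symbols,
Hieber, \cite{Hi}, proved that $P(D)$ generates an integrated semigroup if and only if the resolvent set
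is nonempty and $\Re P$ is bounded from above.

We show that no additional hypothesis is needed. Our main result, Theorem~\ref{main},
says that if $m_1,\ldots,m_d$ are real semialgebraic functions in $M_p$, then
\begin{equation}\label{huvud}
\|F(m_1,\ldots,m_d)\|_{M_p}\le C\sum_{|\gamma|\le N}\sup_{|x|\le C}|\partial^\gamma F(x)|,
\quad F\in C^\infty(\R^d),
\end{equation}
for some $C$ and $N$. In particular \eqref{growth} holds for every real semialgebraic multiplier. The $m_j$
need not be continuous or have limits at infinity, and they need not be multipliers for any
exponent farther from $2$ than $p$. As applications we obtain polynomial resolvent estimates
and decomposability for every system $P(D)$ with nonempty resolvent set,
Theorems~\ref{resolvent} and \ref{decomp}, and Hieber's criterion for all systems,
Corollary~\ref{integrated}.

Since it is not known for which $p$ a given semialgebraic function is a multiplier (this
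includes the Bochner--Riesz problem), we do not try to estimate $F(m)$ by a multiplier theorem.
Instead we prove that on each of finitely many pieces of $\R^n$ there is an identity
\begin{equation}\label{ide}
F(m)=r_0+r_1m+\cdots+r_{J-1}m^{J-1},
\end{equation}
where the $r_j$ are smooth functions of an auxiliary tuple whose calculus is already known.
The algebraic part of the argument, which applies in any Banach algebra of functions, is
in Section~\ref{algebraic}. It rests on the division theorem of Malgrange and Mather.
To find the auxiliary tuple we need to know that a semialgebraic multiplier is equicontinuous on the dyadic boxes
of suitable affine coordinate systems. This is proved in Sections~\ref{arcs} and \ref{frames}. As in
\cite{KT2}, the analytic input there is Fefferman's use of the Besicovitch set, \cite{F}.

\tableofcontents

\section{Notation and background}\label{prel}

\subsection{Multipliers}
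For the following facts see \cite{H1} or \cite{G}. We have $\|m\|_\infty\le\|m\|_{M_p}$, and the
norm in $M_p$ is invariant under complex conjugation and under invertible affine changes of
variables. Moreover, $M_p=M_{p'}$ if $1<p<\infty$, $M_2=L^\infty$, and $M_1$ consists of the
Fourier transforms of finite complex measures.

Let $K=[1,2]^n$. For $c\in(\R\setminus\{0\})^n$ and $y\in K$ we write
$cy=(c_1y_1,\ldots,c_ny_n)$. We say that $c$, and the box $cK$, are \emph{dyadic} if each $|c_j|$ is an
integer power of $2$. We use the Marcinkiewicz multiplier theorem, \cite[Section~6.2]{G}, in the following form.
\emph{If the functions $y\mapsto g(cy)$, with $c$ dyadic, agree almost everywhere on $K$ with functions
that form a bounded set in $C^n(K)$, then $g\in M_p$ for $1<p<\infty$.} Jumps between the boxes
are allowed. In particular, the characteristic function of any union of dyadic boxes is in $M_p$.

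\subsection{Semialgebraic functions}
Our references are \cite{BCR}, \cite{vdD} and \cite{DM}. We use freely that a set defined by a first order
formula in semialgebraic data is semialgebraic, and that one can choose a point semialgebraically
from each member of a semialgebraic family of nonempty sets. An \emph{arc} is a semialgebraic mapping
defined for small $t>0$. We also need the following facts.

\smallskip
\noindent (S1)\quad A real-valued arc is real-analytic for small $t$, and either vanishes identically there
or equals $ct^\alpha(1+o(1))$ with $c\neq0$ and $\alpha$ rational. If $\alpha\ne0$, then
its derivative is $c\alpha t^{\alpha-1}(1+o(1))$.

\smallskip
\noindent (S2)\quad For each $N$ there are cell decompositions of class $C^N$. If $X\ne\emptyset$, then
$\dim(\bar X\setminus X)<\dim X$. A real semialgebraic function on $\R^n$ is continuous outside a closed
semialgebraic set of dimension less than $n$, and some nonzero polynomial vanishes on its graph.

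\smallskip
\noindent (S3)\quad (\L ojasiewicz) Let $Z\subset\R^d$ be nonempty, closed and semialgebraic, and
$\delta=\dist(\cdot,Z)$. A continuous semialgebraic function on a compact set, that vanishes at
the points of $Z$, is $O(\delta^\theta)$ for some rational $\theta>0$. A continuous semialgebraic function on
$\R^d\setminus Z$ is $O(\delta^{-k})$ on a given bounded set, for some $k$.

\smallskip
\noindent (S4)\quad For each $N$, a closed semialgebraic subset of $\R^d$ is the zero set of a semialgebraic
function in $C^N(\R^d)$.

\begin{lma}\label{joint}
Let $f$ be a bounded real semialgebraic function on $(0,t_0)\times\R^n$, and let
$\mu(y)=\lim_{t\to0}f(t,y)$. There is a closed semialgebraic set $Z$ of dimension less than $n$ such that
$$
f(t,y')\to\mu(y)\quad\text{when }(t,y')\to(0,y),\quad y\notin Z.
$$
In particular, $\mu$ is continuous outside $Z$.
\end{lma}

\begin{proof}
The set $\Delta$ of discontinuities of $f$ has dimension at most $n$, so by (S2) the set of $y$ with
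$(0,y)\in\bar\Delta$ has dimension less than $n$. Let $W$ be the set of $(y,w)$ such that $(0,y,w)$ is in the
closure of the graph of $f$. By (S2), $\dim W\le n$, so the set of $y$ for which the fiber $W_y$ is infinite also has
dimension less than $n$. Let $Z$ be the closure of the union of these two sets. If $y\notin Z$, then
$f$ is continuous on $\{0<t<r,\ |y'-y|<r\}$ for small $r$. Hence $W_y$ is a decreasing intersection of compact
intervals. Being finite, it is the single point $\mu(y)$.
\end{proof}

\subsection{Square function estimates}
In this subsection $2<p<\infty$. A family $\Phi$ of functions in $L^\infty(\R^d)$ is \emph{$\ell^2$-bounded}, with constant $A$, if
$$
\Big\|\Big(\sum|\phi_j(D)f_j|^2\Big)^{1/2}\Big\|_p\le A\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p
$$
for all finite sequences $\phi_j\in\Phi$ and $f_j\in L^2\cap L^p$. Three properties will be used.

\smallskip
\noindent (B1)\quad The translates of $m\in M_p$ form an $\ell^2$-bounded family with constant $\|m\|_{M_p}$. Indeed,
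translation of $m$ amounts to conjugation of $m(D)$ by a character, so this is the Marcinkiewicz--Zygmund inequality.

\smallskip
\noindent (B2)\quad If the families $\{\phi_{k,\sigma}\}_\sigma$ are $\ell^2$-bounded with constant $A$, and
$\phi_{k,\sigma}\to\phi_\sigma$ a.e.\ for each $\sigma$ when $k\to\infty$, then so is $\{\phi_\sigma\}_\sigma$. This follows from Plancherel's
theorem and Fatou's lemma.

\smallskip
\noindent (B3)\quad If $\pi\colon\R^{d'}\to\R^d$ is linear and onto, then $\Phi$ is $\ell^2$-bounded with constant $A$ if and only if
$\{\phi\circ\pi;\ \phi\in\Phi\}$ is. One may assume that $\pi$ is a coordinate projection, and then use
Fubini's theorem in one direction and tensor products in the other.

\smallskip
The next lemma is a version of Fefferman's argument in \cite{F}. The lines in the proof are a standard
model of the Besicovitch set, cf.\ \cite{Ke}.

\begin{lma}\label{besi}
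If $\phi\in L^\infty(\R)$ and the functions $\phi(\sigma\xi_1+\xi_2)$, $\sigma\in\R$, form an $\ell^2$-bounded family on $\R^2$,
then $\phi$ is constant a.e.
\end{lma}

\begin{proof}
For $\epsilon\in\{0,1\}^N$ let $l_\epsilon(s)=\sum_{k=1}^N\epsilon_k2^{-k}(s-k/N)$, and let $S_\epsilon(s)$ be the open
interval with center $l_\epsilon(s)$ and length $2^{-N}$. If $s\ge2$, and $k$ is the first index where $\epsilon$ and $\epsilon'$ differ, then
$$
|l_\epsilon(s)-l_{\epsilon'}(s)|\ge(s-k/N)\Big(2^{-k}-\sum_{k<i\le N}2^{-i}\Big)\ge2^{-N},
$$
so the intervals $S_\epsilon(s)$ are disjoint. If instead $(k-1)/N\le s\le k/N$, then the terms in $l_\epsilon(s)$ with index at least $k$ have
absolute sum at most $4\cdot2^{-k}/N$. Therefore
$|\cup_\epsilon S_\epsilon(s)|\le2^{k-1}(8\cdot2^{-k}/N+2^{-N})$, and so
\begin{equation}\label{liten}
\int_0^1|\cup_\epsilon S_\epsilon(s)|\,ds\le5/N.
\end{equation}

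Let $g\in C_0^\infty(\R)$, and let $I$ be a compact interval such that $\supp g$ lies on one side of $I$, at distance at least $|I|$.
Take an affine function $s(x_2)$ that maps $I$ onto $[0,1]$ and $\supp g$ into $[2,\infty)$. Let $\chi_\epsilon$ be the
characteristic function of the strip $\{x_1\in S_\epsilon(s(x_2))\}$. It is a function of $x_1-\sigma_\epsilon x_2$ for some
$\sigma_\epsilon\in\R$, and hence
$$
\phi(\sigma_\epsilon D_1+D_2)\big(g(x_2)\chi_\epsilon\big)=(\phi(D)g)(x_2)\chi_\epsilon .
$$
By \eqref{liten}, the part of the union of the strips where $x_2\in I$ has area at most $5|I|/N$.
On this set we apply H\"older's inequality. Since the strips are disjoint over $\supp g$, the hypothesis gives
$$
\int_I|\phi(D)g|^2=\int_{x_2\in I}\sum_\epsilon|(\phi(D)g)(x_2)\chi_\epsilon|^2dx
\le\Big(\frac{5|I|}{N}\Big)^{1-2/p}A^2\|g\|_p^2 .
$$
Thus $\phi(D)g=0$ on $I$. It follows that the convolution kernel of $\phi(D)$ is supported at the origin, so $\phi$ is
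a bounded polynomial.
\end{proof}

\section{Algebraic extensions of a functional calculus}\label{algebraic}

Let $\A$ be a Banach algebra which is continuously embedded, as a subalgebra containing the constants, in
$L^\infty$ of some measure space.

\begin{df}
A tuple $a=(a_1,\ldots,a_d)$ of bounded real measurable functions \emph{has a smooth calculus} in $\A$ if $F(a)\in\A$ for all
$F\in C^\infty(\R^d)$.
\end{df}

In that case the mapping $F\mapsto F(a)$ is continuous by the closed graph theorem. Thus an estimate like
\eqref{huvud} holds, and by approximation there is an $N$ such that
\begin{equation}\label{order}
F(a)\in\A,\quad F\in C^N(\R^d).
\end{equation}
Moreover, $\|e^{it\cdot a}\|_\A$ has polynomial growth. Conversely, polynomial growth gives a smooth calculus by Fourier
inversion, as in \eqref{inv}. Since $e^{it\cdot a}=\prod e^{it_ja_j}$, we see that \emph{a tuple has a smooth calculus
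as soon as each of its entries has one}.

We say that $\Gamma\subset\R^d\times\R$ has \emph{finite fibers} if $\{T;\ (x,T)\in\Gamma\}$ is finite for each $x\in\R^d$.

\begin{thm}\label{ext}
Suppose that $a$ has a smooth calculus in $\A$ and that $m\in\A$ is real. If $(a,m)$ takes its values a.e.\ in a
compact semialgebraic set $\Gamma\subset\R^d\times\R$ with finite fibers, then $m$ has a smooth calculus in $\A$.
\end{thm}

Of course $m$ satisfies polynomial equations with coefficients in $\R[a]$, but their leading coefficients may vanish.
The point is that one can find a monic equation, if the coefficients are only required to have a
prescribed finite number of derivatives.

\begin{lma}\label{monic}
Let $\Gamma\subset\R^d\times\R$ be a compact semialgebraic set with finite fibers, and let $N\ge1$. Then there is a function
$$
Q(x,T)=T^J+\sum_{j<J}\lambda_j(x)T^j,\quad J\ge1,
$$
that vanishes on $\Gamma$, where the $\lambda_j$ are real semialgebraic functions in $C^N(\R^d)$.
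\end{lma}

The device of gaining smoothness by taking a high power, which appears in the proof, is familiar in
tame geometry, cf.\ \cite{DM}.

\begin{proof}
We use induction on $\dim\Gamma$; if $\Gamma$ is empty we take $Q=T$. Decompose $\Gamma$ into cells of class $C^N$. Since the
fibers are finite, each of them is the graph of a semialgebraic $C^N$ function $\tau$ on a cell $X\subset\R^d$. A product of monic polynomials
is monic, so we may assume that $\Gamma$ is the closure of one such graph.

A cell is locally closed, so $Z=\bar X\setminus X$ is compact. If $Z$ is empty, then $X$ is a point and we take $Q=T-\tau$.
Assume that it is not, and put $\delta=\dist(\cdot,Z)$. As $\tau$ is continuous, the complement of its graph in $\Gamma$ is the
compact set $\Gamma_1=\Gamma\cap(Z\times\R)$. By (S2) and the induction hypothesis there is a $Q_1$ of the
required form that vanishes on $\Gamma_1$. Let
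$$
h(x)=Q_1(x,\tau(x)),\quad x\in X,
$$
and $h=0$ on $Z$. Since $\Gamma$ is compact, $h$ is continuous on $\bar X$, and by (S3) there are $C_0,\theta>0$ such that $|h|\le C_0\delta^\theta$.

We now extend $h$ to $\R^d$. Some coordinate projection maps $X$ diffeomorphically onto an open set, so $h|_X$ extends to a
semialgebraic $C^N$ function $\tilde h$ on an open semialgebraic set $U\supset X$. After shrinking $U$ we may assume that
it is bounded and disjoint from $Z$, and that $|\tilde h|<2C_0\delta^\theta$ in $U$. The open set
$$
U'=\{x;\ \dist(x,\bar X)<\dist(x,\R^d\setminus U)\}
$$
contains $X$, and its closure is contained in $U\cup Z$. By (S4) there are semialgebraic $C^N$ functions $u$ and $v$ whose
zero sets are $\R^d\setminus U'$ and $\bar X$, respectively. They have no common zero in $U$. Define
$$
H=\frac{u^2}{u^2+v^2}\,\tilde h\ \text{ in }U,\qquad H=0\ \text{ outside }U.
$$
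Then $H$ is semialgebraic, has compact support, and is of class $C^N$ outside $Z$. Furthermore, $H=h$ on $\bar X$ and $|H|\le2C_0\delta^\theta$.

By (S3) the derivatives of $H$ of order at most $N$ are $O(\delta^{-k})$ for some $k\ge0$. For an integer $e>N$, the
derivatives of $H^e$ of order at most $N$ are therefore $O(\delta^{\theta(e-N)-kN})$ near $Z$. If $e$ is large they are $O(\delta^2)$,
and then $H^e\in C^N(\R^d)$. Since $Q_1(x,T)=H(x)$ on $\Gamma$, we can take $Q=Q_1^e-H^e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ext}]
Take $N\ge 1$ as in \eqref{order} and $Q$ as in Lemma~\ref{monic}, and let $F\in C_0^\infty(\R)$. The theorem on division by the
generic polynomial, \cite{Ma}, see also \cite[Section~7.5]{H2}, states that there are smooth functions $q$ on $\R\times\R^J$ and
$\rho_j$ on $\R^J$ such that
$$
F(T)=q(T,\lambda)\Big(T^J+\sum_{j<J}\lambda_jT^j\Big)+\sum_{j<J}\rho_j(\lambda)T^j,\quad (T,\lambda)\in\R\times\R^J.
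$$
We substitute $T=m$ and $\lambda_j=\lambda_j(a)$. Since $Q(a,m)=0$ we get
$$
F(m)=\sum_{j<J}\rho_j(\lambda(a))\,m^j .
$$
The functions $x\mapsto\rho_j(\lambda(x))$ are of class $C^N$, so the coefficients belong to $\A$ by \eqref{order}. Hence $F(m)\in\A$. As
$m$ is bounded, the same then holds for all $F\in C^\infty(\R)$.
\end{proof}

\begin{ex}
Let $m=(1-|\xi|^2)_+^{s}$ with $s>0$ rational, and let $a$ be a real test function which is equal to $1-|\xi|^2$ in the
unit ball and nonpositive outside. Then $a$ has a smooth calculus in every $M_p$, and $m=a_+^s$. For $Q$ one can take $T^J-x_+^{sJ}$ with $J$ large.
So $m$ has a smooth calculus in $M_p$ precisely when $m\in M_p$. Since this fails for some $s$ and $p$ if $n\ge2$, the
assumption that $m\in\A$ cannot be omitted in Theorem~\ref{ext}.
\end{ex}

\section{Rescaling along arcs}\label{arcs}

In this section and the next, $m$ is a real semialgebraic function in $M_p$, where $1<p<\infty$ and $p\ne2$. By duality
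we may assume that $p>2$. We fix a dense open semialgebraic set $\Omega$ in which $m$ is continuous. Its complement has measure zero,
and we put $m=0$ there, so that $m$ is bounded.

Let $\alpha_1,\ldots,\alpha_n$ be \emph{distinct and nonzero} rational numbers, and let $E_t$ be the diagonal matrix with entries $t^{\alpha_j}$. An arc $\zeta$ in $\R^n$ is
\emph{of type $\alpha$} if $\zeta_j(t)=t^{\alpha_j}(1+o(1))$ for all $j$.

\begin{lma}\label{blow}
If $\zeta$ is an arc of type $\alpha$ and $\beta>0$ is rational, then
$$
\mu(y)=\lim_{t\to0}m(\zeta(t)+t^\beta E_ty)
$$
is constant a.e.
\end{lma}

\begin{proof}
Let $Y$ be the diagonal matrix with entries $\alpha_j+\beta$, let $B_t=t^\beta E_t=e^{(\log t)Y}$, and put $f(t,y)=m(\zeta(t)+B_ty)$. Take
$Z$ as in Lemma~\ref{joint}. Let $V$ be the linear space of all $w\in\R^n$ such that $\mu(\cdot+uw)=\mu$ a.e.\ for each $u\in\R$.
We shall prove that
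\begin{equation}\label{claims}
\alpha=(\alpha_1,\ldots,\alpha_n)\in V,\qquad YV\subset V.
\end{equation}
The entries of $Y$ are distinct and no $\alpha_j$ vanishes, so $\alpha$ is a cyclic vector for $Y$. Thus \eqref{claims} implies that $V=\R^n$, which is
the assertion.

Fix $u\in\R$ and let $t'=t(1+ut^\beta)$. By (S1) and the mean value theorem,
$\zeta(t')-\zeta(t)=B_t(u\alpha+o(1))$. Moreover, $B_t^{-1}B_{t'}$ tends to the identity. Hence
$$
f(t',y)=f(t,y+u\alpha+o(1)),
$$
and therefore $\mu(y)=\mu(y+u\alpha)$ whenever $y+u\alpha\notin Z$. This proves that $\alpha\in V$.

Next fix $y_0\in\R^n$. For $s>0$ and small $t$, the function
$$
y\mapsto f(st,y_0+B_s^{-1}y)=m\big(\zeta(st)+B_{st}y_0+B_ty\big)
$$
is a translate of $m\circ B_t$, and this multiplier has norm $A=\|m\|_{M_p}$ and does not depend on $s$. Taking finitely many $s$ at a time and
letting $t\to0$, we conclude from (B1) and (B2) that the family
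\begin{equation}\label{fam}
y\mapsto\mu(y_0+e^{rY}y),\quad r\in\R,
\end{equation}
is $\ell^2$-bounded with constant $A$.

Let $w\in V$ with $Yw\neq0$. For almost all $y_0$ the line $y_0+\R Yw$ meets $Z$ in a finite set; we consider such a $y_0$. For $h>0$ the mapping
$$
\pi_h\colon\R^2\times\R^n\to\R^n,\qquad\pi_h(u,z)=h^{-1}u_1w+u_2Yw+hz,
$$
is onto. By \eqref{fam} and (B3), the functions $\mu(y_0+e^{h\sigma Y}\pi_h(u,z))$, $\sigma\in\R$, form an $\ell^2$-bounded family with constant $A$.
For fixed $\sigma$, $u$ and $z$ we have
$$
e^{h\sigma Y}\pi_h(u,z)=h^{-1}u_1w+(\sigma u_1+u_2)Yw+O(h).
$$
Since $w\in V$, the first term on the right can be removed from the argument of $\mu$, for almost all $(u,z)$. Let $h=1/k\to0$. As $\mu$ is
continuous outside $Z$, our functions converge a.e.\ to $\phi(\sigma u_1+u_2)$, where $\phi(v)=\mu(y_0+vYw)$. Now (B2), (B3) and
Lemma~\ref{besi} show that $\phi$ is constant a.e. This holds for almost all $y_0$, and so $Yw\in V$.
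\end{proof}

\begin{prop}\label{arcprop}
If $\xi(t)$ and $\eta(t)$ are arcs of type $\alpha$ in $\Omega$, then $m(\xi(t))$ and $m(\eta(t))$ have the same limit when $t\to0$.
\end{prop}

\begin{proof}
For rational $\beta>0$ let $c_\xi(\beta)$ and $c_\eta(\beta)$ be the constants given by Lemma~\ref{blow} for the two arcs.
Since $m$ is continuous at $\xi(t)$, there is a positive arc $\rho(t)$ such that $|m(\xi(t)+E_tx)-m(\xi(t))|<t$ when $|x|<\rho(t)$.
In view of (S1) it follows that $c_\xi(\beta)=\lim m(\xi(t))$ for large $\beta$, and likewise for $\eta$. On the other hand,
$E_t^{-1}(\eta(t)-\xi(t))=o(t^\beta)$ if $\beta$ is small, and then $c_\xi(\beta)=c_\eta(\beta)$ by Lemma~\ref{joint}. It is therefore enough to
prove that $c=c_\xi$ is a constant function; the same proof applies to $c_\eta$.

By Fubini's theorem there is a vector $y$ such that the function $k(t,r)=m(\xi(t)+rE_ty)$ satisfies
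\begin{equation}\label{ray}
\lim_{t\to0}k(t,st^\beta)=c(\beta)\quad\text{for almost all }s>0,
\end{equation}
for each rational $\beta>0$. Let $\theta$ be a real number outside the countable range of $c$. By cell decomposition there
are arcs $0<r_1(t)<\cdots<r_q(t)$ whose graphs divide $\{r>0\}$, for small $t$, into regions in each of which $k-\theta$ has constant sign.
Let $\beta_i$ be the exponent of $r_i$ in (S1).

If $\beta$ is not one of the $\beta_i$, then for small $t$ the curve $r=st^\beta$ lies in a region that only depends on the component of
$\R\setminus\{\beta_1,\ldots,\beta_q\}$ that contains $\beta$. If $\beta=\beta_i$, then for all large $s$ the curve lies in the region that belongs to
the exponents just below $\beta_i$, and for all small $s$ in the one that belongs to the exponents just above. Together with \eqref{ray} this shows that the
sign of $c(\beta)-\theta$ is the same for all rational $\beta>0$. Since the admissible $\theta$ are dense, $c$ is constant.
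\end{proof}

\begin{ex}
The arcs $(t^{-1},t^{-2})$ and $(t^{-1},t^{-2}+1)$ are both of type $(-1,-2)$, and $\xi_2-\xi_1^2$ equals $0$ on the first and $1$ on the second one.
Hence $1/(\lambda-\xi_2+\xi_1^2)$ is not in $M_p$ for any nonreal $\lambda$. This is the result of Kenig and Tomas quoted in the introduction.
\end{ex}

\section{Frames and equicontinuity}\label{frames}

We now express Proposition~\ref{arcprop} as a uniform estimate.

\begin{df}
A \emph{frame} is an ordered basis $L=(\ell_0,\ldots,\ell_n)$ for the space of real affine functions on $\R^n$, one of whose members is the constant $1$.
For $\kappa>0$ we put
$$
S(L,\kappa)=\{\xi;\ 0<|\ell_j(\xi)|<\kappa|\ell_{j-1}(\xi)|,\ j=1,\ldots,n\},
$$
and if no $\ell_j$ vanishes at $\xi$ we put $d_L(\xi,\eta)=\max_j|\ell_j(\eta)/\ell_j(\xi)-1|$.
\end{df}

The $n$ nonconstant members of a frame are affine coordinates on $\R^n$. The following lemma is a form of the well-known decomposition of a nonstandard vector
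by orders of magnitude, which is usually attributed to Goze.

\begin{lma}\label{ultra}
Let $\U$ be an ultrafilter on $\R^n$ that contains no affine hyperplane. Then there is a frame $L$ such that $S(L,\kappa)\in\U$ for all $\kappa>0$.
\end{lma}

\begin{proof}
For nonzero affine functions $\ell$ and $\ell'$, the quotient $\ell'/\ell$ has a limit in $[-\infty,\infty]$ along $\U$. Let $W$ be a nonzero space of affine functions. In any basis for $W$
there is a member $\ell$ such that this limit is finite for all members $\ell'$. Then $\ell'\mapsto\lim_\U\ell'/\ell$ is a linear functional on $W$ which is $1$ at $\ell$.
We start with the space of all affine functions, pass to the kernel of this functional, and repeat. In this way we get a basis with
$\lim_\U\ell_j/\ell_{j-1}=0$ for $j=1,\ldots,n$. Write $1=\sum_{j\ge i}c_j\ell_j$ with $c_i\neq0$. Then $\lim_\U1/\ell_i=c_i$, so we can replace $\ell_i$ by $1$.
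\end{proof}

\begin{cor}\label{cover}
Suppose that a number $\kappa_L>0$ is given for each frame $L$. Then $\R^n$ is covered by finitely many of the sets $S(L,\kappa_L)$ together with finitely
many hyperplanes.
\end{cor}

Otherwise there would be an ultrafilter containing the complements of all these sets and of all hyperplanes, in contradiction to the lemma.

\begin{lma}\label{seq}
Let $\xi^k,\eta^k\in\Omega$. Suppose that for each nonzero real affine function $\ell$ we have $\ell(\xi^k)\neq0$ for large $k$ and
$\ell(\eta^k)/\ell(\xi^k)\to1$. Then $m(\xi^k)-m(\eta^k)\to0$.
\end{lma}

\begin{proof}
If not, we may assume that $|m(\xi^k)-m(\eta^k)|\ge\epsilon>0$ for all $k$. We apply Lemma~\ref{ultra} to the image under $k\mapsto\xi^k$ of a free
ultrafilter on the positive integers, and obtain a frame $L$. For each $t>0$ there are then $\xi,\eta\in\Omega$ such that
$$
\xi\in S(L,t),\qquad d_L(\xi,\eta)<t,\qquad|m(\xi)-m(\eta)|\ge\epsilon,
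$$
and they can be chosen as arcs $\xi(t)$ and $\eta(t)$. By (S1), $\ell_j(\xi(t))=c_jt^{\alpha_j}(1+o(1))$ with $c_j\ne0$ and
$\alpha_0<\cdots<\alpha_n$, and $\ell_j(\eta(t))$ has the same leading term. The constant member of the frame has exponent $0$, so the other
exponents are distinct and nonzero. If we use the nonconstant $\ell_j/c_j$ as coordinates, we get a contradiction to Proposition~\ref{arcprop}.
\end{proof}

\begin{prop}\label{equi}
For each frame $L$ there is a $\kappa>0$ with the following property. For each $\epsilon>0$ there is a $\delta>0$ such that
$|m(\xi)-m(\eta)|<\epsilon$ whenever $\xi\in S(L,\kappa)\cap\Omega$, $\eta\in\Omega$ and $d_L(\xi,\eta)<\delta$.
\end{prop}

It is essential that $\kappa$ does not depend on $\epsilon$.

\begin{proof}
Let $\omega=(\ell_1/\ell_0,\ldots,\ell_n/\ell_{n-1})$. Consider the set $\Sigma$ of all $(u,\epsilon)\in\R^n\times(0,\infty)$ such that for each $\delta>0$
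there are $\xi,\eta\in\Omega$, with all $\ell_j(\xi)\neq0$, that satisfy
\begin{equation}\label{sigma}
|\omega(\xi)-u|<\delta,\qquad d_L(\xi,\eta)<\delta,\qquad|m(\xi)-m(\eta)|\ge\epsilon.
\end{equation}
This set is semialgebraic. If the property fails for $\kappa$, then by compactness $\Sigma$ contains a point with $\max|u_j|\le\kappa$. Suppose that it
fails for all $\kappa$. Then there is an arc $(u(t),\epsilon(t))$ in $\Sigma$, real-analytic for $0<t<t_0$, such that $u(t)\to0$ when $t\to0$.
Fix $t_*\in(0,t_0)$ and put $t_k=t_*+1/k$ for large $k$. Choose $\xi^k,\eta^k$ as in \eqref{sigma} with $(u,\epsilon)=(u(t_k),\epsilon(t_k))$ and $\delta=e^{-k}$.

A nonzero affine function can be written $\ell=\sum_{j\ge i}c_j\ell_j$ with $c_i\neq0$. Then $\ell=\ell_i\cdot q(\omega)$, where
$$
q(u)=c_i+c_{i+1}u_{i+1}+\cdots+c_nu_{i+1}\cdots u_n .
$$
Since $q(0)\neq0$, the real-analytic function $q(u(t))$ is not identically zero on $(0,t_0)$. It thus vanishes at most to finite order at $t_*$, and so
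$|q(u(t_k))|\ge k^{-C}$ for large $k$. Both $q(\omega(\xi^k))$ and $q(\omega(\eta^k))$ are equal to $q(u(t_k))+O(e^{-k})$. Consequently $\ell(\xi^k)\ne0$ for
large $k$, and $\ell(\eta^k)/\ell(\xi^k)\to1$. However, $|m(\xi^k)-m(\eta^k)|\ge\epsilon(t_k)\to\epsilon(t_*)>0$, and this contradicts Lemma~\ref{seq}.
\end{proof}

\section{The functional calculus}\label{calculus}

\begin{thm}\label{main}
Let $1\le p<\infty$. Each tuple $(m_1,\ldots,m_d)$ of real semialgebraic functions in $M_p$ has a smooth calculus in $M_p$, and \eqref{huvud} holds
for some $C$ and $N$ that depend on the tuple and on $p$.
\end{thm}

By the beginning of Section~\ref{algebraic} it is enough to show that $F(m)\in M_p$ when $m$ is a single real semialgebraic multiplier and
$F\in C^\infty(\R)$. For $p=2$ this is trivial.

\begin{proof}[Proof for $1<p<\infty$, $p\neq2$]
Fix a frame $L$, use its nonconstant members as coordinates, and take $\kappa$ from Proposition~\ref{equi}. Put $S=S(L,\kappa/2)$. If $c\in S$,
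then $cK\subset S(L,\kappa)$, and $d_L(cy,cy')\le|y-y'|$ for $y,y'\in K$. By Proposition~\ref{equi} the function $y\mapsto m(cy)$, restricted to the dense set
where $cy\in\Omega$, therefore has a continuous extension $m_c$ to $K$, and the family $\{m_c\}_{c\in S}$ is uniformly bounded and equicontinuous.
Clearly $m_c(y)$ is semialgebraic in $(c,y)$.

Let $G(\xi,T)$ be a nonzero real polynomial that vanishes on the graph of $m$. Let $\mathcal P$ be the space of real polynomials in $(y,T)$ of degree at most $\deg G$, with a
Euclidean norm, and let $G_c\in\mathcal P$ be $G(cy,T)$ divided by its norm. Then $G_c(y,m_c(y))=0$ on $K$. We define
$\Gamma\subset(\mathcal P\times\R^n)\times\R$ as the closure of
$$
\{(G_c,y,m_c(y));\ c\in S,\ y\in K\}.
$$
It is compact and semialgebraic, and we claim that it has finite fibers.

To see this, fix $R\in\mathcal P$ of norm $1$ and $y_0\in K$. Choose $y_1\in K$ such that $R(y_1,\cdot)$ is not the zero polynomial, put $y_s=y_0+s(y_1-y_0)$, and write
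$$
R(y_s,T)=s^eR_1(s,T),
$$
where $R_1$ is a polynomial and $R_1(0,\cdot)$ is not identically zero. Suppose that $(R,y_0,\tau)\in\Gamma$. By the Arzel\`a--Ascoli theorem there is a continuous function $\mu$
on $K$, a uniform limit of functions $m_c$ with $G_c\to R$, such that $\mu(y_0)=\tau$. Then $R(y,\mu(y))=0$ on $K$, so $R_1(s,\mu(y_s))=0$ for $0<s\le1$. Letting $s\to0$ we find that
$R_1(0,\tau)=0$. This leaves finitely many possibilities for $\tau$, and the claim is proved.

Let $U_L$ be the union of the boxes $cK$ with $c\in S$ dyadic, and let $\chi_L$ be its characteristic function. Then $U_L\supset S(L,\kappa/4)$ and $\chi_L\in M_p$.
Define a tuple $a$, with values in $\mathcal P\times\R^n$, almost everywhere by
$$
a(cy)=(G_c,y)\quad\text{for dyadic }c\in S\text{ and }y\in(1,2)^n,
$$
and $a=0$ outside $U_L$. Since $\|G_c\|=1$, the Marcinkiewicz theorem shows that $a$ has a smooth calculus in $M_p$. Furthermore,
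$\chi_Lm\in M_p$, and $(a,\chi_Lm)$ takes its values in $\Gamma\cup\{0\}$ a.e. It now follows from Theorem~\ref{ext} that
$$
\chi_LF(m)=\chi_LF(\chi_Lm)\in M_p.
$$

By Corollary~\ref{cover} there are frames $L_1,\ldots,L_q$ such that the sets $U_{L_i}$ cover almost all of $\R^n$. Hence
$$
F(m)=\sum_{i=1}^q\chi_{L_i}F(m)\prod_{j<i}(1-\chi_{L_j})\in M_p. \qedhere
$$
\end{proof}

When $p=1$ the Marcinkiewicz theorem is not available. We decompose the measure instead.

\begin{proof}[Proof for $p=1$]
We have $m=\hat\nu$ a.e.\ for a finite measure $\nu$. The graph of $\hat\nu$ is the closure of the graph of $m$ over a dense open semialgebraic set, so we may assume that $m=\hat\nu$
everywhere. For $v\in\R^n$ the limit of $m(\xi+sv)$ when $s\to\infty$ exists by (S1). It must be equal to the limit of the mean values over $0\le s\le s_0$ when $s_0\to\infty$, and this is the
Fourier transform of the restriction of $\nu$ to $v^\perp$. By iteration, if $V$ is the orthogonal complement of $v_1,\ldots,v_r$, then the Fourier transform of $\nu|_V$ is real
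and depends semialgebraically on $(\xi,v_1,\ldots,v_r)$.

Suppose that $|\nu|(W)=0$ for all linear subspaces $W$ of dimension less than $k$. The subspaces $V$ of dimension $k$ with $\nu|_V\ne0$ then have pairwise null intersections, so there are at most
countably many of them. They also form a semialgebraic subset of the Grassmannian, and hence their number is finite. If we subtract the corresponding restrictions $\nu|_V$ from $\nu$, we get a measure
with real semialgebraic Fourier transform that satisfies the assumption with $k+1$ instead of $k$. Doing this for $k=0,\ldots,n$ we write $\nu$ as a finite sum of
measures $\nu_V$, where $\nu_V$ is carried by a subspace $V$, gives no mass to proper subspaces of $V$, and has a real semialgebraic Fourier transform.

It is enough to prove that each $\hat\nu_V$ has a smooth calculus, because then the tuple of them has one. Since measures on $V$ are measures on $\R^n$, and the case $V=\{0\}$ is trivial,
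we may thus assume that $n\ge1$ and that $|\nu|(W)=0$ for all proper subspaces $W$ of $\R^n$.

We claim that then $m(\xi)\to0$ when $\xi\to\infty$. If not, there is a semialgebraic curve $\xi(t)$, defined for large $t$, with $|\xi(t)|=t$ and $|m(\xi(t))|\ge\epsilon>0$.
By (S1), $\xi'(t)$ tends to the unit vector $v=\lim\xi(t)/t$, and so $\xi(t+s)-\xi(t)\to sv$. As $m$ is uniformly continuous, the function
$m_\infty(\eta)=\lim_{t\to\infty}m(\xi(t)+\eta)$ is invariant under translations along $v$. If $g$ is a weak$^*$ cluster point of $e^{-i\xi(t)\cdot x}$ in $L^\infty(|\nu|)$, then
$m_\infty$ is the Fourier transform of $g\nu$. Therefore $g\nu$ is carried by $v^\perp$, and hence it is zero. This contradicts $|m_\infty(0)|\ge\epsilon$.

The mapping $a(\xi)=(1,\xi)/(1+|\xi|^2)$, with $a(\infty)=0$, is a homeomorphism of $\R^n\cup\{\infty\}$ onto a sphere in $\R^{n+1}$. By the claim, the closure of the range of $(a,m)$ is
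the graph of a continuous semialgebraic function on this sphere. If $\Psi\in C^\infty(\R^{n+1})$, then
$$
|\partial^\gamma(\Psi(a)-\Psi(0))|\le C_\gamma(1+|\xi|)^{-1-|\gamma|}.
$$
In a smooth dyadic decomposition of $\Psi(a)-\Psi(0)$, the piece where $|\xi|\sim2^j$ thus has norm $O(2^{-j})$ in $M_1$. So $a$ has a smooth calculus in $M_1$, and Theorem~\ref{ext} completes the proof.
\end{proof}

If $m\in M_p$ is complex-valued and semialgebraic, we can apply the theorem to $(\Re m,\Im m)$ and obtain

\begin{cor}\label{gs}
For each semialgebraic $m\in M_p$, the mapping $F\mapsto F(m)(D)$ is a continuous unital homomorphism from $C^\infty(\C)$ to the bounded operators on $L^p$.
Thus $m(D)$ is a generalized scalar operator.
\end{cor}

\section{Differential operators}\label{diff}

Let $P$ be an $r\times r$ matrix of complex polynomials on $\R^n$. We let $P_p$ be the operator $P(D)$ in $L^p(\R^n,\C^r)$ with domain
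$\{u\in L^p;\ P(D)u\in L^p\}$, and we let $\Lambda$ be the closure of the set of all eigenvalues of the matrices $P(\xi)$, $\xi\in\R^n$.

It is well known, cf.\ \cite{S}, that $\lambda$ belongs to the resolvent set $\rho(P_p)$ if and only if $\lambda-P(\xi)$ is invertible for all $\xi$ and the entries of the inverse
belong to $M_p$. We recall the reason. If $\lambda\in\rho(P_p)$, then testing on $e^{i\xi\cdot x}\psi(\epsilon x)w$ and letting $\epsilon\to0$ we see that $|(\lambda-P(\xi))w|\ge c|w|$, with $c>0$ independent of $\xi$;
in particular $\lambda\notin\Lambda$. Whenever $(\lambda-P)^{-1}$ exists and is bounded, its derivatives have polynomial growth. Then $\lambda-P(D)$ is a bijection on the tempered distributions, and its inverse is
the multiplier operator with symbol $(\lambda-P)^{-1}$.

\begin{thm}\label{resolvent}
Suppose that $\rho(P_p)\ne\emptyset$. Then there are $C$ and $k$ such that the resolvent exists and satisfies
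\begin{equation}\label{temp}
\|(\lambda-P_p)^{-1}\|\le C(1+|\lambda|)^k\Big(1+\frac1{\dist(\lambda,\Lambda)}\Big)^k
\end{equation}
for all $\lambda\notin\Lambda$. If $r=1$, then moreover $F(P)\in M_p$ for each smooth function $F$ on the Riemann sphere.
\end{thm}

\begin{proof}
Take $\lambda_0\in\rho(P_p)$ and let $R=(\lambda_0-P)^{-1}$. The tuple $a$ of real and imaginary parts of the entries of $R$ consists of rational multipliers, so \eqref{huvud} holds for it. We have
\begin{equation}\label{fakt}
\lambda-P=(\lambda_0-P)\big(I+(\lambda-\lambda_0)R\big).
\end{equation}
The determinant of the last factor is $\Delta_\lambda(a)$, where $\Delta_\lambda$ is a polynomial of degree at most $r$ whose coefficients are $O((1+|\lambda|)^r)$. If $z_j$ are the eigenvalues of $P(\xi)$, then
$$
|\Delta_\lambda(a(\xi))|=\prod_j\frac{|\lambda-z_j|}{|\lambda_0-z_j|}\ge
\Big(1+\frac{|\lambda-\lambda_0|}{\dist(\lambda,\Lambda)}\Big)^{-r}.
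$$
Call the right hand side $\delta$, and fix $\Psi\in C^\infty(\C)$ that equals $1/z$ for $|z|\ge1$. Then
$1/\Delta_\lambda(a)=\delta^{-1}\Psi(\Delta_\lambda(a)/\delta)$. All derivatives of $\Psi$ are bounded, so \eqref{huvud} and the chain rule give
$$
\|1/\Delta_\lambda(a)\|_{M_p}\le C\delta^{-N-1}(1+|\lambda|)^{rN}.
$$
Now \eqref{temp} follows from \eqref{fakt} and Cramer's rule. If $r=1$, then $F(P)$ is the smooth function $z\mapsto F(\lambda_0-1/z)$ applied to $R$, so the last statement is a
consequence of Corollary~\ref{gs}.
\end{proof}

\begin{remark}
If $P$ is a real scalar polynomial, then \eqref{temp} holds with $|\Im\lambda|$ in place of the distance. This is the growth condition under which Dynkin, \cite{Dy}, and Helffer and Sj\"ostrand, \cite{HS}, construct
a functional calculus by means of almost holomorphic extensions. So their construction applies to $P_p$ as soon as the resolvent exists at a single point.
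\end{remark}

A closed operator generates an exponentially bounded $j$ times integrated semigroup for some $j$ if and only if its resolvent exists and has polynomial growth in
some right half-plane, see \cite[Section~3.2]{ABHN}. From Theorem~\ref{resolvent} we therefore get the following result, which for differential operators removes the restrictions on the symbol in \cite{Hi}.

\begin{cor}\label{integrated}
The operator $P_p$ generates an exponentially bounded integrated semigroup of some order if and only if $\rho(P_p)\neq\emptyset$ and
$\sup\{\Re z;\ z\in\Lambda\}<\infty$.
\end{cor}

\section{Spectral decomposition of systems}

Recall that a bounded operator $B$ on a Banach space $X$ is \emph{decomposable} if for each open cover $\C=U_1\cup U_2$ there are closed invariant subspaces $X_1$ and $X_2$
such that $X=X_1+X_2$ and $\sigma(B|_{X_j})\subset U_j$, see \cite{LN}. Generalized scalar operators are decomposable, so for $r=1$ the next theorem is contained in Corollary~\ref{gs}.
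Matrix multipliers were studied from this point of view in \cite{AR2}.

\begin{thm}\label{decomp}
If $M$ is an $r\times r$ matrix of semialgebraic functions in $M_p$, then $M(D)$ is decomposable on $L^p(\R^n,\C^r)$. In particular, each resolvent of a system $P_p$ is decomposable.
\end{thm}

\begin{proof}
Let $\mathcal K$ be a compact set of matrices that contains $M(\xi)$ for almost all $\xi$. If $\Phi$ is a smooth matrix-valued function on the space of complex $r\times r$ matrices, then by
Theorem~\ref{main} the symbol $\Phi(M(\xi))$ defines a bounded operator, which we denote by $[\Phi]$.

Let $\C=U_1\cup U_2$ be an open cover. Given $A_0\in\mathcal K$, we surround its distinct eigenvalues by disjoint closed discs, and divide these into two groups so that the discs in group $j$ lie in $U_j$.
For $A$ near $A_0$ the Riesz projections of $A$ for the two groups depend smoothly on $A$, and their sum is $I$. We patch them together by a finite partition of unity on $\mathcal K$. This gives smooth functions
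$\Phi_1$ and $\Phi_2$ with $\Phi_1+\Phi_2=I$ on $\mathcal K$, and compact sets $F_j\subset U_j$, such that $\Phi_j(A)$ is a linear combination of Riesz projections of $A$ for eigenvalues in $F_j$.
Let $\lambda\notin U_1$. If we insert the factor $1/(\lambda-z)$ in the Cauchy integrals that make up $\Phi_1$, we get a smooth function $\Psi_\lambda$ such that
$(\lambda-A)\Psi_\lambda(A)=\Phi_1(A)$. For fixed $A$ all these matrices are polynomials in $A$, and so they commute.

Let $X_j$ be the closure of the range of $[\Phi_j]$. These spaces are invariant under $M(D)$, and their sum is all of $L^p$. Fix $j$ and $\lambda\notin F_j$. We repeat the construction for the cover
$U_1'=\C\setminus\{\lambda\}$, $U_2'=\C\setminus F_j$, and obtain $\Phi_1'$, $\Phi_2'$ and $\Psi'_\lambda$. Since $U_2'$ and $F_j$ are disjoint, $\Phi_2'\Phi_j=0$, and hence
$$
(\lambda-A)\Psi'_\lambda(A)\Phi_j(A)=\Phi_j(A),\quad A\in\mathcal K.
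$$
Thus $[\Psi'_\lambda]$, which commutes with $M(D)$ and maps $X_j$ into itself, is an inverse of $\lambda-M(D)$ on $X_j$. We conclude that $\sigma(M(D)|_{X_j})\subset F_j\subset U_j$.
\end{proof}

For matrices one cannot strengthen the conclusion to that of Corollary~\ref{gs}, not even when $p=2$.

\begin{ex}
Let $n=p=2$, let $w=\xi_1+i\xi_2$, and put
$$
M(\xi)=\begin{pmatrix}0&1&0\\0&0&1\\w&0&0\end{pmatrix},\quad|w|<1,
$$
and $M=0$ elsewhere. Suppose that $\Theta$ is a unital homomorphism from $C^\infty(\C)$ to the bounded operators such that $\Theta(z)=M(D)$. In the disc we have $M^3=wI$, so by Fuglede's theorem
each $\Theta(F)$ is given there by a bounded matrix symbol. This symbol commutes with $M$, so it acts by scalars $\Theta_j(F)$ on the three eigenspaces, whose eigenvalues $z_j$ are the cube roots of $w$. Each $\Theta_j$ is a
unital homomorphism into $L^\infty$ with $\Theta_j(z)=z_j$. Since all characters of $C^\infty(\C)$ are point evaluations, $\Theta_j(\bar z)=\bar z_j=|w|^{2/3}z_j^2/w$. The symbol of $\Theta(\bar z)$ in the disc is
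therefore $|w|^{2/3}M^2/w$, which is unbounded. Hence $M(D)$ is decomposable but not generalized scalar.
\end{ex}

\end{document}
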